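\documentclass[aps,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Cavity-induced thermalization and steady state diagram of a Bose-Hubbard flux ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the steady states of $N$ interacting bosons on a flux ladder whose rung tunneling is assisted by a lossy cavity mode. We work with the full Lindblad equation, without a mean-field decoupling and without an ansatz for the atomic state. For a fast cavity with detuning $\delta$ and loss rate $\kappa$, we prove that in each of two parity sectors the atoms are in a Gibbs state at temperature $(\delta^2+\kappa^2)/4\delta$, up to an error in trace norm. The error is of second order in the ratio of atomic to cavity frequencies, and it also vanishes for $N\to\infty$. At fixed particle number and pump strength, none of the ground state phases survives the adiabatic limit. At large filling and low temperature the self-consistent ground states are recovered, and a Maxwell construction selects among the locally stable ones. For long ladders in the Josephson regime we obtain a condition for self-organization and the Meissner current in closed form.
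\end{abstract}

\maketitle

\section{Introduction}

Quantum gases in optical cavities combine short-range interactions, a global coupling to light, and photon loss \cite{Ritsch,Mivehvar}. If the cavity assists the tunneling of the atoms, it can generate an artificial magnetic field dynamically \cite{Kollath}. Halati, Sheikhan, and Kollath studied this mechanism for interacting bosons on a ladder and obtained a steady state diagram with Meissner, vortex, and biased-ladder phases \cite{HSK}. They decoupled the atoms from the cavity, placed them in the ground state of the resulting Hamiltonian, and kept the self-consistent solutions that are linearly stable.

After such a decoupling any atomic eigenstate is stationary, so the choice of the ground state is an assumption. For a related Bose-Hubbard chain, simulations and a perturbative elimination of the cavity later found strongly mixed steady states \cite{Halati2020}. Bezvershenko \emph{et al.} assumed that the atoms thermalize and fixed their temperature by balancing heating against cooling \cite{Bezvershenko}. For a fast cavity they found
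\begin{equation}\label{eq:T}
T=\frac1\beta=\frac{\delta^2+\kappa^2}{4\delta},
\end{equation}
where $\hbar=k_B=1$. This temperature was already known from the semiclassical theory of atoms without contact interactions \cite{Schuetz}. The thermal ansatz has since been applied to fermions \cite{Tolle}, and a Keldysh kinetic theory supports it at weak interaction \cite{Sueiro}. Atom-only master equations beyond mean field have also been derived \cite{Schmit}. To our knowledge, however, a thermal steady state has not been proved for an interacting lattice gas in a lossy cavity, and no bound on its accuracy is known.

In this work we give such a proof for the model of Ref.~\cite{HSK}, with or without its trap. The bound is in trace norm, so it controls all atomic observables at once. It holds for every particle number and allows pump strengths well beyond the self-organization threshold. We do not need the isolated ladder to thermalize. The main step is an inequality, uniform in $N$ up to a factor $N^\epsilon$, which shows that fluctuations of the total rung tunneling suffice to make the ladder ergodic. The result identifies a regime in which the ground state assumption fails and one in which it holds. In the latter it also decides between coexisting solutions, which a linear stability analysis cannot do.

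The paper is organized as follows. Sec.~\ref{sec:model} defines the model and the regime. In Sec.~\ref{sec:elim} we eliminate the cavity with a controlled error. In Secs.~\ref{sec:rot} and \ref{sec:pair} we prove the ergodicity inequality. The main result is stated and proved in Sec.~\ref{sec:main}, and the rest of Sec.~\ref{sec:results} derives the steady state diagram from it.

\section{Model and Method}

\subsection{Description of the model}\label{sec:model}

We consider $N$ bosons on an open ladder with legs $m=0,1$ and rungs $j=1,\dots,L$, at filling $\nu=N/2L$. The Hamiltonian is
\begin{align}
H_{\rm tot}&=\delta\,a^\dagger a+H_0-g(a+a^\dagger)X,\qquad
X=K_\perp+K_\perp^\dagger,\qquad K_\perp=\sum_j b^\dagger_{0,j}b_{1,j},\nonumber\\
H_0&=-J\sum_{m,j}\big(e^{i(-1)^m\varphi/2}\,b^\dagger_{m,j}b_{m,j+1}+{\rm H.c.}\big)
+\frac U2\sum_{m,j}n_{m,j}(n_{m,j}-1)+\sum_{m,j}V_jn_{m,j},
\end{align}
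with a symmetric potential, $V_j=V_{L+1-j}$. The state $\chi$ of atoms and cavity evolves with
\begin{equation}\label{eq:lindblad}
\mathcal L\chi=-i[H_{\rm tot},\chi]+\kappa\,(2a\chi a^\dagger-a^\dagger a\chi-\chi a^\dagger a).
\end{equation}
This is the model of Ref.~\cite{HSK}, with $J=J_\parallel$, $g=\tilde\Omega$, and $\delta=\delta_{cp}$, in the gauge where the flux $\varphi$ sits on the legs. No occupation number is truncated.

Since $X$ is bounded, $\mathcal L^\dagger(a^\dagger a+1)^k\le-\kappa(a^\dagger a+1)^k+{\rm const}$ for every $k\ge1$. By the usual arguments for such a moment bound (cf.\ Ref.~\cite{Gondolf}), the evolution is well defined, steady states exist, and all their photon number moments are finite. This justifies the operations with $a$ and $a^\dagger$ below.

We define
\begin{equation}
\Lambda=\sqrt{\delta^2+\kappa^2},\qquad A=\frac{4g^2\delta}{\Lambda^2},\qquad
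H=H_0-\frac A4X^2,\qquad E=J+AN .
\end{equation}
Here $A$ is the pump strength of Ref.~\cite{HSK}, $H$ is the effective atomic Hamiltonian, and $E$ is its energy scale per atom. Throughout we assume
\begin{equation}\label{eq:regime}
L\ \text{even},\qquad 0<\varphi<\pi,\qquad J,U,g,\delta,\kappa>0,\qquad \Lambda\ge c\,NE ,
\end{equation}
where $c>0$ is fixed but arbitrarily small. The letter $C$ denotes constants that may depend on $c$, $L$, $\varphi$, $UN/J$, $V_j/J$, $\kappa/\delta$, and an exponent $\epsilon$. They do not otherwise depend on $N$, and they do not depend on $A$ or $\Lambda$. In the estimates we set $J=1$.

\emph{Parity.} The inversion $\Pi:\ b_{0,j}\leftrightarrow b_{1,L+1-j}$ commutes with $H_0$ and $X$, so it is a strong symmetry \cite{Buca}. In terms of the modes
\begin{equation}\label{eq:eo}
e_j=\frac{b_{0,j}+b_{1,L+1-j}}{\sqrt2},\qquad o_j=\frac{b_{0,j}-b_{1,L+1-j}}{\sqrt2},
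\end{equation}
it reads $\Pi=(-1)^{\hat n}$ with $\hat n=\sum_jo_j^\dagger o_j$. Let $\Pi_\pm=(1\pm\Pi)/2$, and let $D=\binom{N+2L-1}{N}$ be the dimension of the atomic Hilbert space. The trace of $\Pi$ is the coefficient of $t^N$ in $(1-t^2)^{-L}$. It vanishes for odd $N$. For even $N$ the ratio $\Tr\Pi/D$ decreases from its value $1/(2L+1)$ at $N=2$. Hence
\begin{equation}\label{eq:dim}
\Tr\Pi_\pm\ge 2D/5 .
\end{equation}

\emph{Notation.} We write $\|\cdot\|_1$, $\|\cdot\|$, and $\|\cdot\|_\infty$ for the trace, Hilbert-Schmidt, and operator norms, $\langle O,O'\rangle=\Tr O^\dagger O'$, and $\ad_P=[P,\cdot]$. We call an atomic operator \emph{extensive} if it is a sum of boundedly many normal-ordered $k$-body monomials, with bounded $k$ and coefficients at most $CN^{1-k}$. Examples are $X$, $H_0$, and $H/E$. An extensive operator has operator norm at most $CN$. By Wick's theorem the commutator of two extensive operators is extensive. This applies in particular to
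\begin{equation}
Y=i[H_0,X]=i[H,X].
\end{equation}

\subsection{Controlled elimination of the cavity field}\label{sec:elim}

Let $\chi$ be any steady state and let $\rho=\Tr_c\chi$ be its atomic part. We derive an equation for $\rho$ from an exact hierarchy of the type introduced in Ref.~\cite{Tanimura}. Set
\begin{equation}
z=\kappa+i\delta,\qquad \gamma=\frac{ig}{z},\qquad B=a-\gamma X,\qquad
\Gamma=\frac{g^2\kappa}{\Lambda^2},\qquad \mu=\frac N\Lambda .
\end{equation}
The usual adiabatic elimination amounts to setting $B=0$. The definitions and Eq.~(\ref{eq:regime}) give
\begin{equation}\label{eq:scales}
\mu\le C,\qquad \frac E\Lambda\le\frac CN,\qquad \|\beta H\|_\infty\le C,\qquad
g|\gamma|=\frac\Lambda\kappa\,\Gamma\le\frac{CE}N .
\end{equation}

For any operator $O$, Eq.~(\ref{eq:lindblad}) yields $\mathcal L(BO)=B\mathcal LO+zBO+\gamma YO$, together with the adjoint relation for $OB^\dagger$. We apply these to $\chi_{kl}=B^k\chi B^{\dagger l}$ and move the atomic operators to the outside, using $[B,P]=-\gamma[X,P]$ for atomic $P$. Since $\mathcal L\chi=0$,
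\begin{equation}\label{eq:hier1}
(kz+l\bar z-\mathcal L)\chi_{kl}=\Sigma_{kl},\qquad
\Sigma_{kl}=\sum_{i=1}^k\gamma^iP_i\,\chi_{k-i,l}+\sum_{i=1}^l\bar\gamma^i\,\chi_{k,l-i}P_i' .
\end{equation}
The operators $P_i,P_i'$ depend on $k,l$ and are extensive, and $\Sigma_{10}=-\gamma Y\chi$. The evolution contracts the trace norm, so $(kz+l\bar z-\mathcal L)^{-1}$ has norm at most $1/(k+l)\kappa$. Induction on $k+l$ gives
\begin{equation}\label{eq:tracebound}
\|\chi_{kl}\|_1\le C\mu|\gamma|^{k+l},\qquad 1\le k+l\le L+2 .
\end{equation}

We need the corresponding bound relative to $\|\rho\|$, which can be as small as $D^{-1/2}$. Let $\rho_{kl}=\Tr_c\chi_{kl}$. The partial trace of Eq.~(\ref{eq:hier1}), with $a=B+\gamma X$ inserted, is
\begin{equation}\label{eq:hier2}
(kz+l\bar z-\mathcal L_0)\rho_{kl}=ig[X,\rho_{k+1,l}+\rho_{k,l+1}]+\Tr_c\Sigma_{kl},\qquad
\mathcal L_0=-i\ad_H-\Gamma\ad_X^2 .
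\end{equation}
Because ${\rm Re}\langle O,\mathcal L_0O\rangle\le0$, the same resolvent bound holds for $\mathcal L_0$ in the Hilbert-Schmidt norm. Define $s_r=\max_{1\le k+l\le r}\|\rho_{kl}\|/|\gamma|^{k+l}$ and $s_0=0$. Equations (\ref{eq:scales}) and (\ref{eq:hier2}) give $s_r\le C(s_{r+1}/N+\mu\|\rho\|+\mu s_{r-1})$. By induction on $r$ this implies $s_r\le C(s_{r+1}/N+\mu\|\rho\|)$. We iterate $L$ times and use $s_{L+2}\le C\mu$ from Eq.~(\ref{eq:tracebound}), together with $\|\rho\|\ge D^{-1/2}\ge N^{-L}/C$. The result is
\begin{equation}\label{eq:s2}
s_2\le C\mu\,(\|\rho\|+N^{-L})\le C\mu\|\rho\| .
\end{equation}

From now on $\mathcal O(y)$ denotes an operator of Hilbert-Schmidt norm at most $Cy\|\rho\|$. For $k=l=0$, Eq.~(\ref{eq:hier2}) gives $\mathcal L_0\rho=\mathcal O(E\mu)$. Therefore
\begin{equation}
\mathcal L_0(Y\rho)=Y\mathcal L_0\rho-i[H,Y]\rho-\Gamma\big([X,[X,Y]]\rho+2[X,Y][X,\rho]\big)=\mathcal O(EN).
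\end{equation}
For $k=1$, $l=0$ we then find
\begin{equation}
(z-\mathcal L_0)\Big(\rho_{10}+\frac\gamma zY\rho\Big)
=-\frac\gamma z\mathcal L_0(Y\rho)+ig[X,\rho_{20}+\rho_{11}]=\mathcal O(|\gamma|E\mu).
\end{equation}
Thus $\rho_{10}=-(\gamma/z)Y\rho+\mathcal O(|\gamma|EN/\Lambda^2)$, and $\rho_{01}=\rho_{10}^\dagger$. We insert this into the equation for $k=l=0$ and use $g^2/(\Gamma z^2)=\lambda-i\beta/2$, where $\lambda=(\kappa^2-\delta^2)/\kappa\Lambda^2$. This yields
\begin{equation}\label{eq:reduced}
i[H,\rho]=-\Gamma[X,F],\qquad
F=[X,\rho]+\frac{i\beta}2\{Y,\rho\}-\lambda[Y,\rho]+\mathcal O\Big(\frac{EN}{\Lambda^2}\Big).
\end{equation}
The first two terms of $F$ describe diffusion and friction, as in the Caldeira-Leggett equation \cite{CL}.

\subsection{Ergodicity analysis: single-particle rotations}\label{sec:rot}

A small error in the stationary equation need not imply a small error in its solution, because the ladder could have almost conserved quantities. We now exclude them. For a Hermitian atomic operator $h$, let $\bar h$ be its orthogonal projection onto the span of $\Pi_+$ and $\Pi_-$, and let
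\begin{equation}\label{eq:xd}
d=\|h-\bar h\|,\qquad x=\|[H_0,h]\|+\|[X,h]\| .
\end{equation}
In this subsection and the next we prove that, for every $\epsilon\in(0,1)$ and all $N$ and $h$,
\begin{equation}\label{eq:poincare}
d\le CN^\epsilon x .
\end{equation}
The first part of the proof is a quantitative form of the Lie algebra method of control theory \cite{Jurdjevic}.

We call a Hermitian extensive operator $P$ \emph{accessible} if it commutes with $\Pi$ and if, for every $\epsilon\in(0,1)$, there is a $C$ such that
\begin{equation}\label{eq:access}
\sup_{|t|\le1}\|e^{itP}he^{-itP}-h\|\le C\,(M^\epsilon x+d/M)
\qquad\text{for all }N,\ M\ge N,\text{ and }h .
\end{equation}
Clearly $H_0$ and $X$ are accessible. A product of unitaries displaces $h$ by at most the sum of the separate displacements. Accessibility is therefore preserved by real multiples, and by conjugation with $e^{isP}$ for fixed $s$ and accessible one-body $P$.

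It is also preserved by sums. We use the commutator bound for Suzuki product formulas \cite{Childs}. For every even $p$ and $|t|\le1$, it approximates $e^{it(P_1+P_2)}$ by a product of at most $C_pr$ factors $e^{isP_{1}}$, $e^{isP_{2}}$ with $|s|\le1$. The error in operator norm is at most $C_pr^{-p}$ times the sum of the norms of the nested commutators of $p+1$ operators taken from $\{P_1,P_2\}$. For extensive operators this is at most $CNr^{-p}$.

Choose $r=\lceil M^{\epsilon/3}\rceil$ and $p\ge6/\epsilon$, so that the error is at most $C/M$. All the unitaries commute with $\bar h$, so this error changes the displacement of $h$ by at most $Cd/M$. To each factor we apply Eq.~(\ref{eq:access}) with $(M,\epsilon)$ replaced by $(M^2,\epsilon/3)$. Their total is at most $Cr(M^{2\epsilon/3}x+d/M^2)\le C(M^\epsilon x+d/M)$. Hence $P_1+P_2$ is accessible.

We identify one-body operators with their $N$-independent single-particle matrices. The accessible matrices form a real vector space that is invariant under its own flows. By differentiation, it is closed under $i[\cdot,\cdot]$.

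To find these matrices, let $S=\sum_j|j\rangle\langle j+1|$, $S_c=S+S^T$, $S_s=i(S-S^T)$, $R|j\rangle=|L+1-j\rangle$, and $Z|j\rangle=(-1)^j|j\rangle$. With Pauli matrices acting on the leg index, $X=1\otimes\sigma_x$, and the tunneling along the legs is
\begin{equation}
-\cos(\varphi/2)\,S_c\otimes1-\sin(\varphi/2)\,S_s\otimes\sigma_z .
\end{equation}
Both coefficients are nonzero. We proceed in three steps.

(i) The unitary $e^{i\pi X/2}$ exchanges the legs. It reverses $S_s\otimes\sigma_z$ and leaves the rest of $H_0$ unchanged. Subtracting the conjugated Hamiltonian from $H_0$ shows that $S_s\otimes\sigma_z$ is accessible. A commutator with $X$ gives $S_s\otimes\sigma_y$. Repeated commutators with the latter give $S_s^2\otimes\sigma_x$, $S_s^3\otimes\sigma_z$, and so on. Thus $q(S_s)\otimes\sigma_z$ is accessible for every odd real polynomial $q$.

(ii) For even $L$ the matrices $R$ and $Z$ anticommute. Then $Q=iRZ$ is Hermitian and satisfies
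\begin{equation}\label{eq:Q}
Q^2=1,\qquad Q^T=-Q,\qquad QSQ=-S^T,\qquad QRQ=-R .
\end{equation}
In particular, $Q$ commutes with $S_s$ and anticommutes with $S_c$. The tridiagonal matrix $S_s$ has a simple spectrum, so $Q$ is a real polynomial in $S_s$. The polynomial can be taken odd, because conjugation with $R$ reverses both $Q$ and $S_s$. By (i) we may therefore conjugate with $e^{i\pi Q\otimes\sigma_z/2}=-RZ\otimes\sigma_z$. This is a reflection of the ladder combined with signs. It preserves the interaction, the potential, and $S_s\otimes\sigma_z$, and it reverses $S_c\otimes1$. A second subtraction shows that $S_c\otimes1$ is accessible.

(iii) On the even and odd modes of Eq.~(\ref{eq:eo}), the matrices $S_c\otimes1$, $S_s\otimes\sigma_z$, and $X$ are block diagonal, with blocks $(S_c,S_c)$, $(S_s,S_s)$, and $(R,-R)$. By Eq.~(\ref{eq:Q}), $S$, $S^T$, and $R$ belong to the symplectic Lie algebra $\mathfrak{sp}=\{G:\,QGQ=-G^T\}$ of $L\times L$ matrices. We have
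\begin{equation}
[[S,S^T],S]=|1\rangle\langle2|+|L-1\rangle\langle L| .
\end{equation}
For $L>2$, subtracting this from $S$ leaves the shift on the sites $2,\dots,L-1$, and we can repeat the step. In this way $S$ and $S^T$ generate $|j\rangle\langle j+1|+|L-j\rangle\langle L-j+1|$ for all $j\le L/2$, and the transposes. These are the root vectors of the simple roots of $\mathfrak{sp}$ and of their negatives, so they generate $\mathfrak{sp}$. Hence $(G,G)$ is accessible for every Hermitian $G\in\mathfrak{sp}$. Adding $(R,R)$ to $(R,-R)$ gives $(2R,0)$. Since $\mathfrak{sp}$ is simple, all pairs $(G,G')$ of Hermitian elements are accessible.

These pairs generate the compact connected group $\mathcal G={\rm USp}(L)\times{\rm USp}(L)$. By compactness, each element is a product of boundedly many flows of a fixed basis, with $|t|\le1$. Let $\mathbb Eh$ be the Haar average of $h$ over $\mathcal G$. Then
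\begin{equation}\label{eq:haar}
\|h-\mathbb Eh\|\le C\,(M^\epsilon x+d/M).
\end{equation}
The sector with $n$ odd bosons is ${\rm Sym}^{N-n}\mathbb C^L\otimes{\rm Sym}^n\mathbb C^L$. Symmetric powers of the defining representation of the symplectic group are irreducible and mutually inequivalent \cite{Fulton}. By Schur's lemma, $\mathbb E$ is the orthogonal projection onto the functions of $\hat n$.

\subsection{Ergodicity analysis: exchange of atom pairs}\label{sec:pair}

It remains to bound $f=\mathbb Eh-\bar h$. This is a real function of $\hat n$ that is orthogonal to $\Pi_\pm$. We construct a real function $u(\hat n)$ with
\begin{equation}\label{eq:poisson}
\mathbb E\ad_{H_0}^2u=f,\qquad \|\ad_{H_0}u\|+\|\ad_{H_0}^2u\|\le C\|f\| .
\end{equation}
Given $u$, we have
\begin{equation}
\|f\|^2=\langle\mathbb Eh,\ad_{H_0}^2u\rangle
=\langle\ad_{H_0}h,\ad_{H_0}u\rangle+\langle\mathbb Eh-h,\ad_{H_0}^2u\rangle
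\le C\,(x+\|h-\mathbb Eh\|)\,\|f\| .
\end{equation}
Together with Eq.~(\ref{eq:haar}) this gives $d\le C(M^\epsilon x+d/M)$. The choice $M=\max(N,2C)$ then proves Eq.~(\ref{eq:poincare}).

The only part of $H_0$ that changes $\hat n$ is $W+W^\dagger$, where $W=\frac U4\sum_jo_j^{\dagger2}e_j^2$ comes from the interaction. Let $\Pi_n$ project onto $\hat n=n$, and define
\begin{equation}
D_n=\Tr\Pi_n=\binom{n+L-1}{L-1}\binom{N-n+L-1}{L-1},\qquad
\omega_n=\frac{(n+1)(N-n+1)}N\ge1 .
\end{equation}
In the fully mixed state of $k$ bosons in $L$ modes, $\langle b^{\dagger2}b^2\rangle=2k(k-1)/[L(L+1)]$ and $\langle b^2b^{\dagger2}\rangle=2(k+L)(k+L+1)/[L(L+1)]$. Therefore
\begin{equation}\label{eq:cn}
c_n=\Tr(\Pi_nW^\dagger W)=\frac{U^2D_n\,(N-n)(N-n-1)(n+L)(n+L+1)}{4L(L+1)^2}.
\end{equation}
For $0\le n\le N-2$, $c_n$ lies between two positive constant multiples of $D_n\omega_n^2$. Both $D_n$ and $\omega_n$ change by bounded factors under $n\to n\pm2$.

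Set $v(n)=u(n+2)-u(n)$ for $0\le n\le N-2$, and $v(n)=0$ otherwise. Then $[H_0,u]=-Wv+vW^\dagger$, and the first relation in Eq.~(\ref{eq:poisson}) becomes
\begin{equation}\label{eq:bd}
D_nf(n)=2c_{n-2}v(n-2)-2c_nv(n).
\end{equation}
It is solved by
\begin{equation}
2c_nv(n)=-{\sum_{k\le n}}'D_kf(k)={\sum_{k>n}}'D_kf(k),
\end{equation}
where the sums run over $k$ with the parity of $n$. The two expressions agree because $f$ is orthogonal to $\Pi_\pm$.

For $n\le N/2$ we use the first expression. There $\omega_n\ge(n+1)/2$ and $D_k\le CD_n$, so
\begin{equation}
\sqrt{D_n}\,\omega_n|v(n)|\le\frac C{n+1}\sum_{k\le n}\sqrt{D_k}\,|f(k)| .
\end{equation}
For $n>N/2$ the second expression gives the mirror image of this bound. Hardy's inequality, $\sum_n\big(\frac1{n+1}\sum_{k\le n}y_k\big)^2\le4\sum_ny_n^2$, now yields $\|\omega v\|\le C\|f\|$.

For $2\le n\le N-2$, the product form (\ref{eq:cn}) gives $|c_n-c_{n-2}|\le Cc_n/\omega_n$. Equation (\ref{eq:bd}) then implies
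\begin{equation}
\omega_n^2\,|v(n)-v(n-2)|\le C\big(\omega_n|v(n-2)|+|f(n)|\big).
\end{equation}
This also holds for $n=N-1,N$, where $\omega_n\le2$ and $v(n)=0$. Thus $v'(n)=v(n+2)-v(n)$ satisfies $\|\omega^2v'\|\le C\|f\|$.

Finally, on the sector $n$ the operators $W$, $W^\dagger$, and $[H_0,W]$ have norm at most $C\omega_n$. Indeed, they are extensive, and each of their monomials contains at least two $e$ and two $o$ operators. The only exceptions are the double contractions in $[H_0,W]$, which are bounded by a constant. Since
\begin{equation}
[H_0,Wv]=[H_0,W]v-W^2v'+Wv'W^\dagger,
\end{equation}
we obtain $\|\ad_{H_0}u\|+\|\ad_{H_0}^2u\|\le C(\|\omega v\|+\|\omega^2v'\|)\le C\|f\|$. This proves Eq.~(\ref{eq:poisson}), and with it Eq.~(\ref{eq:poincare}).

\section{Results}\label{sec:results}

\subsection{Steady state at arbitrary filling}\label{sec:main}

Our main result is the following. \emph{Under the conditions (\ref{eq:regime}), and for every $\epsilon\in(0,1)$, the atomic part $\rho$ of every steady state of Eq.~(\ref{eq:lindblad}) satisfies}
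\begin{equation}\label{eq:main}
\bigg\|\rho-\sum_{s=\pm}p_s\,\frac{\Pi_se^{-H/T}}{\Tr\Pi_se^{-H/T}}\bigg\|_1\le C\eta,\qquad
\eta=N^{1+\epsilon}\,\frac{(J+AN)^2}{\delta^2+\kappa^2}\le\frac{N^{-1+\epsilon}}{c^2}.
\end{equation}
\emph{Here $T$ is given by Eq.~(\ref{eq:T}), and $p_\pm=\Tr\Pi_\pm\rho$ are the conserved parity weights. The cavity field follows the rung tunneling, in the sense that}
\begin{equation}\label{eq:field}
\big\langle(a-\gamma X)^\dagger(a-\gamma X)\big\rangle\le C|\gamma|^2\,\frac{NJ}\Lambda,\qquad |\gamma|^2=\frac A{4\delta}.
\end{equation}

Equation (\ref{eq:field}) is Eq.~(\ref{eq:tracebound}) for $k=l=1$. To prove Eq.~(\ref{eq:main}) we may assume that $\eta$ is below a small constant, since its left side is at most $2$. Write
\begin{equation}
\rho=whw,\qquad w=e^{-\beta H/2},
\end{equation}
and define $x$ and $d$ for this $h$ by Eq.~(\ref{eq:xd}). By Eq.~(\ref{eq:scales}), $\|w^{\pm1}\|_\infty\le C$.

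Taylor's formula gives $w^{\pm1}Xw^{\mp1}=X\pm i\beta Y/2$, with a remainder of operator norm at most $C\beta^2\|[H,Y]\|_\infty\le CEN/\Lambda^2$. Hence
\begin{equation}
w[X,h]w=[X,\rho]+\frac{i\beta}2\{Y,\rho\}+\mathcal O(EN/\Lambda^2).
\end{equation}
Moreover, $|\lambda|\le C/\Lambda$ and $\|[Y,w]\|_\infty\le CEN/\Lambda$. Comparison with Eq.~(\ref{eq:reduced}) shows that
\begin{equation}\label{eq:Fh}
\|F-w[X,h]w\|\le C\Delta,\qquad \Delta=\frac{\|[Y,h]\|}\Lambda+\frac{EN}{\Lambda^2}\|h\| .
\end{equation}

We multiply the first relation in Eq.~(\ref{eq:reduced}) by $h$ and take the trace. With $h'=w^{1/2}hw^{1/2}$, the left side is $i\Tr(h'[H,h'])=0$. Therefore $\langle[X,h],F\rangle=0$. Since $\langle O,wOw\rangle\ge\|O\|^2/C$, Eq.~(\ref{eq:Fh}) implies $\|[X,h]\|\le C\Delta$, and then $\|F\|\le C\Delta$. Using Eq.~(\ref{eq:reduced}) once more, $\|[H,h]\|\le C\Gamma N\|F\|\le CE\Delta$. We also have $A\|[X^2,h]\|\le CE\Delta$. Altogether,
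\begin{equation}\label{eq:xD}
x\le CE\Delta .
\end{equation}

The term $\|[Y,h]\|$ in $\Delta$ is controlled by an integration by parts borrowed from Kohn's proof of hypoellipticity \cite{Kohn}. For $P=H_0$ or $X$, the operator $[P,Y]$ is extensive and commutes with $\bar h$, so
\begin{equation}
\|\ad_P\ad_Yh\|\le\|\ad_Y\ad_Ph\|+\|\ad_{[P,Y]}h\|\le CN(x+d).
\end{equation}
Now $\ad_Y=i(\ad_{H_0}\ad_X-\ad_X\ad_{H_0})$, and $\ad_{H_0}$ and $\ad_X$ are self-adjoint. With Eq.~(\ref{eq:poincare}) we get
\begin{equation}
\|\ad_Yh\|^2\le\|\ad_{H_0}\ad_Yh\|\,\|\ad_Xh\|+\|\ad_X\ad_Yh\|\,\|\ad_{H_0}h\|\le CN^{1+\epsilon}x^2 .
\end{equation}
Equation (\ref{eq:xD}) becomes $x\le C\sqrt\eta\,x+CE^2N\Lambda^{-2}\|h\|$. For small $\eta$ the first term is absorbed on the left. Equation (\ref{eq:poincare}) then gives $d\le C\eta\|h\|$, and in particular $\|h\|\le2\|\bar h\|$.

Since $h\ge0$ and $\Tr h\le C$, Eq.~(\ref{eq:dim}) implies $\|\bar h\|\le CD^{-1/2}$. Consequently
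\begin{equation}
\|\rho-w\bar hw\|_1\le C\sqrt D\,d\le C\eta .
\end{equation}
The operator $w\bar hw$ is a linear combination of the two Gibbs states in Eq.~(\ref{eq:main}). Taking the trace with $\Pi_\pm$ shows that its coefficients differ from $p_\pm$ by at most $C\eta$. This completes the proof.

\subsection{Steady state at fixed particle number}

First we fix $N$, $U$, and $A$ and let $\Lambda\to\infty$ at fixed $\kappa/\delta$. In this limit the cavity follows the atoms instantaneously. The self-consistent solutions of Ref.~\cite{HSK} depend on the cavity only through $A$, so they do not change. All ladders studied there have even $L$, $U>0$, and $\varphi=0.8\pi$ or $0.9\pi$, so Eq.~(\ref{eq:main}) applies to them.

The steady state is the Gibbs state up to an error of order $\Lambda^{-2}$. As $T\propto\Lambda$, it lies within order $\Lambda^{-1}$ of $\sum_sp_s\Pi_s/\Tr\Pi_s$. In this limiting state every leg current vanishes, because its single-particle matrix has zero trace on both the even and the odd modes. From $\Tr X^2/D=N(N+2L)/(2L+1)$ and Eq.~(\ref{eq:dim}) we also obtain
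\begin{equation}
\limsup_{\Lambda\to\infty}\frac{\langle X^2\rangle}{N^2}\le\frac52\,\frac{1+1/\nu}{2L+1},
\end{equation}
whereas self-organization requires a value of order one for long ladders.

Thus, in the adiabatic limit at fixed pump strength, the Meissner, vortex, and biased-ladder ground states are not steady states of the full equation. They can appear only as transients.

\subsection{Steady state diagram at large filling}

The temperature does not depend on $N$, while the atomic energy grows with $N$. We therefore let $N\to\infty$ at fixed $L$ and $\bar U=UN$, within the regime (\ref{eq:regime}). Because $c$ is arbitrary, $T/NJ$ may tend to an arbitrarily small positive number. The error $\eta$ vanishes in this limit.

For a unit vector $\psi\in\mathbb C^{2L}$, define the Gross-Pitaevskii energy per atom by
\begin{equation}
\mathcal E=\mathcal E_0-\frac{\bar A}4\xi^2,\qquad
\mathcal E_0=\psi^\dagger H^{(1)}\psi+\frac{\bar U}2\sum_{m,j}|\psi_{m,j}|^4,\qquad
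\xi=2\,{\rm Re}\sum_j\bar\psi_{0,j}\psi_{1,j}.
\end{equation}
Here $\bar A=AN$, and $H^{(1)}$ is the single-particle part of $H_0$. Let $O$ be a fixed number-conserving polynomial in $b/\sqrt N$ and $b^\dagger/\sqrt N$, with classical symbol $O(\psi)$. In every steady state,
\begin{equation}\label{eq:classical}
\langle O\rangle=\frac{\int d\psi\;O(\psi)\,e^{-N\mathcal E(\psi)/T}}{\int d\psi\;e^{-N\mathcal E(\psi)/T}}+o(1),
\end{equation}
where $d\psi$ is the normalized uniform measure on the sphere.

This follows from Eq.~(\ref{eq:main}) by the coherent state method \cite{Lieb}. As $\beta H$ is bounded, $e^{-\beta H}$ can be approximated in norm by a polynomial in $\beta H$, uniformly in $N$. By antinormal ordering, any such polynomial observable $O'$ equals $D\int d\psi\,O'(\psi)\,(|\psi\rangle\langle\psi|)^{\otimes N}$ up to order $1/N$ in operator norm. Hence $\Tr O'/D=\int d\psi\,O'(\psi)+o(1)$. In $\Tr(\Pi O')/D$ the integrand acquires the factor $(\psi^\dagger\Pi\psi)^N$, which tends to zero almost everywhere. The parity weights therefore drop out.

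Now let $T/N\to0$ in Eq.~(\ref{eq:classical}) at fixed $\bar A$. The measure concentrates on the global minimizers of $\mathcal E$. We use
\begin{equation}
-\frac{\bar A}4\xi^2=\min_{J_\perp}\Big(\frac{J_\perp^2}{\bar A}-J_\perp\xi\Big),
\end{equation}
where the minimum is attained at $J_\perp=\bar A\xi/2=A\langle K_\perp\rangle$. The minimizers of $\mathcal E$ are thus the Gross-Pitaevskii ground states of a flux ladder with rung tunneling $J_\perp$, taken at the \emph{global} minima of
\begin{equation}
\Phi(J_\perp)=\min_\psi(\mathcal E_0-J_\perp\xi)+\frac{J_\perp^2}{\bar A},\qquad
\Phi'(J_\perp)=\frac2N\Big(\frac{J_\perp}A-\langle K_\perp\rangle\Big).
\end{equation}
The second relation holds wherever $\Phi$ is differentiable, with $\langle K_\perp\rangle$ evaluated in the ground state at $J_\perp$.

The self-consistency condition of Ref.~\cite{HSK} is $\Phi'=0$. Its stability condition, $d\langle K_\perp\rangle/dJ_\perp<1/A$, is $\Phi''>0$. These conditions accept every nondegenerate local minimum, but only the global minima carry weight in the steady state. A jump between two solutions $J_1$ and $J_2$ can occur only where
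\begin{equation}
\int_{J_1}^{J_2}\Big(\langle K_\perp\rangle-\frac{J_\perp}A\Big)\,dJ_\perp=0 .
\end{equation}
If $J_1$ and $J_2$ minimize $\Phi$ at pump strengths $\bar A_1<\bar A_2$, adding the two minimality conditions gives $J_1^2\le J_2^2$. Hence $|J_\perp|$ is nondecreasing in $\bar A$ and is unique except at countably many pump strengths.

Thus, at large filling and low temperature, the ground state assumption is correct once it is supplemented by an equal-area rule.

\subsection{Self-organization and Meissner current in long ladders}

Equation (\ref{eq:classical}) also gives the diagram at finite temperature. We evaluate it for $V_j=0$ in the Josephson regime $\bar U\to\infty$, taken after $N\to\infty$ at fixed $T/N$ and $\bar A$. The amplitudes freeze, $\psi_{m,j}=e^{i\theta_{m,j}}/\sqrt{2L}$. The phases follow a frustrated Josephson ladder \cite{Kardar} with a global rung coupling, whose weight is
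\begin{equation}
\exp\Big[\tau\sum_{m,j}\cos\big(\theta_{m,j+1}-\theta_{m,j}+(-1)^m\tfrac\varphi2\big)+\zeta L\xi^2\Big],\qquad
\tau=\frac{2J\nu}T,\quad \zeta=\frac{AL\nu^2}T .
\end{equation}
Here $\xi=L^{-1}\sum_j\cos\vartheta_j$ and $\vartheta_j=\theta_{0,j}-\theta_{1,j}$. We let $L\to\infty$ at fixed $\tau$ and $\zeta$.

At $\zeta=0$ the phase differences on different bonds are independent. Then $\vartheta_j$ is a random walk on the circle with a smooth positive step distribution, and
\begin{equation}
\langle\cos\vartheta_j\cos\vartheta_{j+r}\rangle_0=\tfrac12\,q^{|r|}\cos(\varphi r),\qquad
q=\Big(\frac{I_1(\tau)}{I_0(\tau)}\Big)^2,
\end{equation}
where $I_0$ and $I_1$ are modified Bessel functions. The function $p(y)=\lim_LL^{-1}\ln\langle e^{yL\xi}\rangle_0$ is the logarithm of the simple leading eigenvalue of a transfer operator with positive kernel. It is therefore analytic. It is also even and at most $|y|$. Summing the correlations over $r$ gives
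\begin{equation}
p''(0)=\frac12\,\frac{1-q^2}{1-2q\cos\varphi+q^2}.
\end{equation}

We write $e^{\zeta L\xi^2}\propto\int dy\,e^{-Ly^2/4\zeta+yL\xi}$. The variable $y$ concentrates on the minimizers of $y^2/4\zeta-p(y)$, and $y-2\zeta\xi$ is a centered Gaussian of variance $2\zeta/L$. For small $\zeta$ the only minimizer is $y=0$, because $p(y)/y^2$ is bounded. If $2\zeta p''(0)>1$, then $y=0$ is not a minimizer and $|\xi|$ stays finite. There is thus a phase transition, and the steady state is self-organized whenever
\begin{equation}\label{eq:threshold}
AL>\frac T{\nu^2}\,\frac{1-2q\cos\varphi+q^2}{1-q^2}.
\end{equation}
Equality marks the instability of the normal phase. We do not exclude a first-order transition at a smaller pump strength.

For $T\ll J\nu$, Eq.~(\ref{eq:threshold}) becomes $AN>8J\sin^2(\varphi/2)$, which depends on the flux but not on the temperature. For $T\gg J\nu$ it becomes $AL\nu^2>T$. The latter agrees with the large-filling form of the threshold obtained from the thermal ansatz for a chain \cite{Bezvershenko}.

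At strong pumping, $\zeta\to\infty$ at fixed $L$, the relative phases lock to $\vartheta_j\equiv0$ or $\vartheta_j\equiv\pi$. The phase step $\phi$ common to both legs then has the weight $\exp[2\tau\cos(\varphi/2)\cos\phi]$, and the two leg currents are $2J\nu\sin(\phi\pm\varphi/2)$. The chiral current, defined as in Ref.~\cite{HSK}, is
\begin{equation}
J_c=2J\nu\,\frac{L-1}L\,\sin\frac\varphi2\;\frac{I_1\big(2\tau\cos\frac\varphi2\big)}{I_0\big(2\tau\cos\frac\varphi2\big)} .
\end{equation}
Thus a Meissner current persists in the steady state of the full equation. It is close to its ground state value when $J\nu\cos(\varphi/2)\gg T$.

\section{Conclusions}

We have proved that a fast lossy cavity brings an interacting Bose-Hubbard flux ladder into a Gibbs state, with a trace-norm error of at most $CN^{1+\epsilon}(J+AN)^2/(\delta^2+\kappa^2)$. Within this error, the inversion parity is the only memory that a steady state keeps. In the regime (\ref{eq:regime}), this replaces both the ground state assumption of Ref.~\cite{HSK} and the thermal ansatz of later work by a derivation from the Lindblad equation. The chiral ground states disappear in the adiabatic limit at fixed particle number. At large filling, self-organized chiral steady states exist, and at low temperature they are selected by a Maxwell construction.

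The result has three main limitations. The constant $C$ depends on $L$, so long ladders are reached only after the limit of a fast cavity or of large filling. Slow cavities, for which nonthermal effects are predicted \cite{Sueiro}, are not covered. We also have not bounded the relaxation time, so locally stable solutions may be long lived in an experiment. A time-dependent version of Eq.~(\ref{eq:poincare}) would be a natural starting point for such a bound.

\end{document}
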